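\documentclass[a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Sing}{\mathrm{Sing}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\codim}{codim}

\title{Argument shift on an ideal and a short proof of the completeness criterion for extended Mishchenko--Fomenko subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
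\maketitle

\begin{abstract}
Izosimov enlarged the Mishchenko--Fomenko subalgebra of a Lie algebra $\g$ by the shifts of the fundamental semi-invariant, and determined when the result is complete. We show that the enlarged algebra is the ordinary Mishchenko--Fomenko subalgebra of an ideal of codimension at most one in $\g$. This gives a short self-contained proof of both directions of his criterion.
\end{abstract}

\section{Introduction}

Let $\g$ be a finite-dimensional complex Lie algebra. Each $x\in\g^*$ defines a skew-symmetric form
$$
\A_x(\xi,\eta)=\langle x,[\xi,\eta]\rangle
$$
on $\g$, whose kernel is the coadjoint stabilizer $\g_x$. The smallest dimension of $\g_x$ is the \textit{index} $\ind\g$, which we denote by $m$. An element $x$ is \textit{regular} if $\dim\g_x=m$. The other elements form the \textit{singular set} $\Sing(\g)$, a Zariski closed cone.

We regard $S(\g)$ as the algebra of polynomials on $\g^*$. It carries the \textit{Lie--Poisson bracket} and, for each $a\in\g^*$, the \textit{frozen argument bracket}:
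$$
\{f,g\}(x)=\A_x(\dd f(x),\dd g(x)),\qquad \{f,g\}_a(x)=\A_a(\dd f(x),\dd g(x)).
$$
A subalgebra commutative for the first bracket has transcendence degree at most
$$
b(\g)=\tfrac12(\dim\g+\ind\g),
$$
and is called \textit{complete} when this bound is attained.

The argument shift method of Mishchenko and Fomenko \cite{MF}, in the form due to Brailov (see \cite{BolRem}), attaches such a subalgebra to any regular $a$. A \textit{local invariant} is an analytic function $f$ near $a$ with $\dd f(y)\in\g_y$ for all $y$. Take local invariants $f_1,\dots,f_m$ whose differentials at $a$ form a basis of $\g_a$, and write
$$
f_i(a+\lambda x)=\sum_{j\ge0}f_{ij}(x)\lambda^j .
$$
The polynomials $f_{ij}$ generate the \textit{Mishchenko--Fomenko subalgebra} $\F_a(\g)$. Every local invariant is an analytic function of $f_1,\dots,f_m$, so its Taylor coefficients at $a$ lie in $\F_a(\g)$. In particular, the choice of the $f_i$ is immaterial. Bolsinov \cite{Bol} proved that $\F_a(\g)$ is complete exactly when $\codim\Sing(\g)\ge2$.

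To treat the case of codimension one, Izosimov \cite{Iz} introduced a larger algebra $\widetilde\F_a$ and found a criterion for its completeness. His proof regards the roots $\lambda_i(x)$ of the characteristic polynomial of the pencil $\A_x-\lambda\A_a$ as local functions of $x$. It then locates their differentials relative to the eigenspaces of the recursion operator, and rules out Jordan blocks. The construction is described through Jordan--Kronecker invariants by Bolsinov and Zhang \cite{BZ}. Kozlov extended the criterion to shifts of all semi-invariants \cite{Koz1} and, using the Jordan--Kronecker theorem, to arbitrary Poisson pencils \cite{Koz2}.

The purpose of this note is to give a simpler proof. We show that $\widetilde\F_a$ is the classical Mishchenko--Fomenko subalgebra of a certain ideal of $\g$. Izosimov's criterion is then Bolsinov's criterion for that ideal. The functions $\lambda_i(x)$, the analysis of Jordan blocks and the normal form of a pencil are not needed, and necessity and sufficiency are obtained together. We also include a short proof of Bolsinov's criterion, so that the argument uses none of the results on pencils cited above.

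\section{The extended subalgebra and the kernel of a weight}

Put $t=\dim\g-m$. The \textit{fundamental semi-invariant} $p=p_\g$ is the greatest common divisor of the Pfaffians of the principal $t\times t$ submatrices of $\A_x$ (for Abelian $\g$, $p=1$). Its zero set $\Sing_0$ is the union of the irreducible components of $\Sing(\g)$ of codimension one. For regular $a$, the \textit{extended Mishchenko--Fomenko subalgebra} $\widetilde\F_a$ of \cite{Iz} is generated by $\F_a(\g)$ and the coefficients of $p(a+\lambda x)$ as a polynomial in $\lambda$.

A nonzero $f\in S(\g)$ is a \textit{semi-invariant of weight} $\chi_f\in\g^*$ if $\{\xi,f\}=\chi_f(\xi)f$ for all $\xi\in\g$, that is,
\begin{equation}\label{semi}
\langle y,[\xi,\dd f(y)]\rangle=\chi_f(\xi)f(y)\qquad\text{for all }\xi\in\g,\ y\in\g^*.
\end{equation}
Weights add under multiplication, and they vanish on $[\g,\g]$ by the Jacobi identity. The polynomial $p$ is a semi-invariant (Proposition \ref{factors}). Let
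$$
\chi=\chi_p,\qquad \kk=\Ker\chi .
$$
Thus $\kk$ is an ideal of codimension $0$ or $1$. We write $\bar y$ for the restriction of $y\in\g^*$ to $\kk$.

\begin{theorem}\label{thm1}
We have $b(\kk)=b(\g)$. If $a\in\g^*$ is regular, then $\bar a\in\kk^*$ is regular, and
$$
\widetilde\F_a=\F_{\bar a}(\kk).
$$
In particular, $\widetilde\F_a$ is commutative for both $\{\,,\}$ and $\{\,,\}_a$.
\end{theorem}

\begin{remark}
Two parts of this statement are known. Commutativity is \cite[Theorem 1]{Iz}, where it is proved by a computation following Arkhangel'ski\u{\i} \cite{Arh}. The equality $b(\kk)=b(\g)$ is due to Ooms and Van den Bergh \cite[Lemma 3.7]{OV}. Passing to kernels of weights, or \textit{truncation}, is a standard device in the study of semi-invariants; see \cite[Section 3]{OV} and the references there. We have not found the identity $\widetilde\F_a=\F_{\bar a}(\kk)$, or its use for the completeness problem, in the literature.
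\end{remark}

\section{Criterion for completeness}

Let $\bb_2$ be the non-Abelian Lie algebra of dimension two, let $\Sing_{sm}$ be the smooth locus of $\Sing_0$, and put
$$
\Sing_{\bb}=\{y\in\Sing_{sm}\mid \g_y\simeq\bb_2\oplus\C^m\},
$$
where $\C^m$ is Abelian.

\begin{theorem}[Izosimov \cite{Iz}]\label{thm2}
Let $a\in\g^*$ be any regular element. Then $\widetilde\F_a$ is complete if and only if $\Sing_\bb$ is dense in $\Sing_0$.
\end{theorem}

When $\Sing_0$ is empty, the density condition holds trivially. The proof covers this case as well.

\begin{corollary}[\cite{Iz}]\label{cor}
If every irreducible component of $\Sing_0$ contains a point with stabilizer isomorphic to $\bb_2\oplus\C^m$, then $\widetilde\F_a$ is complete.
\end{corollary}

\begin{remark}
Theorem \ref{thm1} explains the appearance of $\bb_2$. As we shall see, $\Sing_\bb$ consists of exactly those points of $\Sing_{sm}$ which become regular after restriction to $\kk$.
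\end{remark}

\section{Proof of Theorem \ref{thm1}}

\begin{proposition}\label{factors}
Every irreducible factor $q$ of $p$ is a semi-invariant. Hence so is every divisor of $p$.
\end{proposition}

\begin{proof}
The flow $\exp(\tau\,\mathrm{ad}^*_\xi)$ preserves $\Sing(\g)$, and therefore preserves its irreducible component $\{q=0\}$. So $\{\xi,q\}$ vanishes on this component and is divisible by $q$. Since its degree is at most $\deg q$, the quotient is a constant.
\end{proof}

\begin{proposition}\label{regular}
If $y\in\g^*$ is regular, then $\kk_{\bar y}=\g_y+\C\,\dd p(y)$, and this space has dimension $m+\codim\kk$.
\end{proposition}

\begin{proof}
We have $p(y)\ne0$. By \eqref{semi}, the map $\A_y\colon\g\to\g^*$ sends $\dd p(y)$ to a nonzero scalar times $\chi$. Hence $\g_y+\C\,\dd p(y)$ has the stated dimension and is the preimage of $\C\chi$. In other words, it is the skew-orthogonal complement of $\kk$ for $\A_y$. This complement lies in $\kk$, because the left side of \eqref{semi} with $f=p$ vanishes both for $\xi\in\g_y$ and for $\xi=\dd p(y)$. So it equals $\kk_{\bar y}$.
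\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Restrictions of regular elements of $\g^*$ are dense in $\kk^*$. Proposition \ref{regular} therefore shows that all these restrictions are regular, and that
\begin{equation}\label{index}
\ind\kk=m+\codim\kk .
\end{equation}
This gives $b(\kk)=b(\g)$.

If $\chi=0$, then $\kk=\g$ and $p$ is an invariant, so $\widetilde\F_a=\F_a(\g)$. Let $\chi\ne0$. For $y$ in a small ball around $a$, the differentials of $f_1,\dots,f_m,p$ at $y$ form a basis of $\kk_{\bar y}$, by Proposition \ref{regular}. As the differentials lie in $\kk$, these functions depend only on $\bar y$. They are thus a full set of independent local invariants of $\kk$ at $\bar a$. Their Taylor coefficients generate $\F_{\bar a}(\kk)$, and by definition they also generate $\widetilde\F_a$.

Finally, $\{\,,\}$ and $\{\,,\}_a$ restrict on $S(\kk)$ to the corresponding brackets of $\kk$. So commutativity follows from that of the classical subalgebra (Proposition \ref{bolsinov} below).
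\end{proof}

\section{Stabilizers of subregular elements}

Throughout this section, $y\in\Sing_0$ is \textit{subregular}, meaning that $\dim\g_y=m+2$. Let $\rho$ be the product of the distinct irreducible factors of $p$, so that $y\in\Sing_{sm}$ if and only if $\dd\rho(y)\neq0$. The first proposition is a variant of a result of Izosimov \cite{IzDer} on derived algebras of stabilizers. We prove it directly.

\begin{proposition}\label{derived}
We have $[\g_y,\g_y]\subset\C\,\dd\rho(y)$.
\end{proposition}

\begin{proof}
Let $\xi,\eta\in\g_y$, and let $u_1,\dots,u_{t-2}$ be a basis of a complement to $\g_y$. Denote by $P(x)$ the Pfaffian of the Gram matrix of $\A_x$ on $u_1,\dots,u_{t-2},\xi,\eta$, and by $P_0(x)$ the one on $u_1,\dots,u_{t-2}$. Then $P_0(y)\ne0$, and
$$
P(x)=P_0(x)\langle x,[\xi,\eta]\rangle+\dots,
$$
where each omitted term contains two factors $\A_x(u_i,\xi)$ and $\A_x(u_j,\eta)$. Both factors vanish at $y$, as does $\langle x,[\xi,\eta]\rangle$. Hence $\dd P(y)=P_0(y)[\xi,\eta]$. On the other hand, $P$ vanishes on $\Sing_0$, where the rank of $\A_x$ is less than $t$. So $\rho$ divides $P$, and $\dd P(y)\in\C\,\dd\rho(y)$.
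\end{proof}

\begin{proposition}\label{b2}
Suppose also that $y\in\Sing_{sm}$. Then $\g_y\simeq\bb_2\oplus\C^m$ if and only if $\chi(\g_y)\ne0$.
\end{proposition}

\begin{proof}
Write $p=q^ng$ with $q$ irreducible, $n\ge1$ and $g(y)\ne0$. The vector $e=\dd q(y)$ is a nonzero multiple of $\dd\rho(y)$. By \eqref{semi}, the weight $\chi_g$ vanishes on $\g_y$, so $\chi=n\chi_q$ on $\g_y$.

Now take $f=q$ in \eqref{semi}. At the point $y$ this identity says that $e\in\g_y$. Differentiate it at $y$ for a fixed $\xi\in\g_y$. The term containing the second derivatives of $q$ drops out, since $\langle y,[\xi,\cdot\,]\rangle=0$, and we get
$$
[\xi,e]=\chi_q(\xi)e\qquad\text{for all }\xi\in\g_y.
$$
By Proposition \ref{derived}, the bracket of $\g_y$ is $[\xi,\eta]=\omega(\xi,\eta)e$ for some skew-symmetric form $\omega$.

If $\chi(\g_y)=0$, then $e$ is central in $\g_y$. So $\g_y$ is nilpotent and does not contain $\bb_2$. If $\chi(\g_y)\neq0$, choose $h\in\g_y$ with $[h,e]=e$. Then $\omega(h,e)=1$, so $\g_y$ is the direct sum of $\C h+\C e\simeq\bb_2$ and its $\omega$-orthogonal complement $\mathfrak z$, which commutes with $h$ and $e$. For $\xi,\eta\in\mathfrak z$, the Jacobi identity gives $\omega(\xi,\eta)e=[h,[\xi,\eta]]=0$. Thus $\mathfrak z$ is central, and $\g_y\simeq\bb_2\oplus\C^m$.
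\end{proof}

\section{Linear algebra behind the classical criterion}

The results of this section are known. The isotropy argument is the Lenard--Magri recursion \cite{Magri}, and the idea of passing to the quotient $M/U$ below is Bolsinov's \cite{Bol}. We work directly with Taylor coefficients, which keeps the proofs short.

Let $A,B$ be skew-symmetric forms on a finite-dimensional complex vector space $V$, viewed also as maps $V\to V^*$, and let $s=\dim\Ker B$. Suppose we are given vectors $v_{ij}$, where $1\le i\le s$ and $j\ge0$, such that
\begin{equation}\label{chain}
v_{10},\dots,v_{s0}\ \text{ is a basis of }\Ker B,\qquad Bv_{i,j+1}=-Av_{ij}.
\end{equation}
Let $U$ be their span.

\begin{proposition}\label{linear}
The space $U$ is isotropic for $A$ and $B$. We have $\dim U\le\frac12(\dim V+s)$, with equality if and only if $\dim\Ker(A-\mu B)=s$ for all $\mu\in\C$.
\end{proposition}

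\begin{proof}
By \eqref{chain},
$$
B(v_{i,j+1},v_{kl})=-A(v_{ij},v_{kl})=B(v_{ij},v_{k,l+1}).
$$
Repeating this step brings the first argument into $\Ker B$, so $U$ is isotropic for $B$. Since $AU\subset BU$, it is isotropic for $A$ too.

Put $W=BU$, so that $\dim W=\dim U-s$. Let $M\subset V$ be the annihilator of $W$. Then $U\subset M$, and
$$
\dim M/U=\dim V+s-2\dim U .
$$
For every $\mu$ we have $(A-\mu B)U=W$. Indeed, the inclusion $\subset$ is clear. The opposite one follows by induction on $j$ from $Bv_{i0}=0$ and
$$
Bv_{i,j+1}=-\mu Bv_{ij}-(A-\mu B)v_{ij}.
$$

Let $C$ be either $B$ or one of the forms $A-\mu B$. As $CU=W$, we have $\dim(U\cap\Ker C)=s$, and $M$ is the skew-orthogonal complement of $U$ for $C$. The complement of $M$ is then $U+\Ker C$, which lies in $M$. So $C$ induces a form $\bar C$ on $M/U$ with kernel $(U+\Ker C)/U$, and
$$
\dim\Ker\bar C=\dim\Ker C-s .
$$
In particular, $\bar B$ is non-degenerate, and $\det(\bar A-\mu\bar B)$ is a polynomial in $\mu$ of degree $\dim M/U$. Therefore $M=U$ if and only if this polynomial has no roots, that is, if and only if $\dim\Ker(A-\mu B)=s$ for all $\mu$.
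\end{proof}

\begin{proposition}[\cite{MF,Bol}]\label{bolsinov}
For any finite-dimensional complex Lie algebra $\g$ and any regular $a\in\g^*$, the algebra $\F_a(\g)$ is commutative for both brackets. It is complete if and only if $\codim\Sing(\g)\ge2$ (the empty set has infinite codimension).
\end{proposition}

\begin{proof}
Fix $x\in\g^*$ and put $A=\A_x$, $B=\A_a$ and $v_{ij}=\dd f_{i,j+1}(x)$. For small $\lambda$, the vector $(\dd f_i)(a+\lambda x)=\sum_j v_{ij}\lambda^j$ lies in $\Ker(B+\lambda A)$, which gives \eqref{chain}. The space $U$ consists of the differentials at $x$ of the elements of $\F_a(\g)$. Its isotropy proves commutativity.

The transcendence degree of $\F_a(\g)$ is the maximum of $\dim U$ over all $x$. By Proposition \ref{linear}, it equals $b(\g)$ if and only if some line $x+\C a$ misses $\Sing(\g)$. If $\codim\Sing(\g)\ge2$, such a line exists, because $\Sing(\g)+\C a$ has dimension less than $\dim\g$. Otherwise $\Sing(\g)$ contains the zero set of a non-constant homogeneous polynomial $g$. Then $g(a)\ne0$, so $g(x-\mu a)$ has a root $\mu$ for every $x$.
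\end{proof}

\section{Proof of Theorem \ref{thm2}}

Consider the Zariski closed set
$$
Z=\{y\in\g^*\mid \bar y\in\Sing(\kk)\}.
$$
Its codimension is that of $\Sing(\kk)$, and $Z\subset\Sing(\g)$ by Theorem \ref{thm1}. By the same theorem and Proposition \ref{bolsinov} applied to $\kk$, the algebra $\widetilde\F_a$ is complete if and only if $\codim Z\ge2$. This means that $Z$ contains no irreducible component of $\Sing_0$, or equivalently that $\Sing_{sm}\setminus Z$ is dense in $\Sing_0$. It remains to check that
\begin{equation}\label{final}
\Sing_{sm}\setminus Z=\Sing_\bb .
\end{equation}

Let $y\in\Sing_{sm}$. Skew-symmetric forms have even rank, so $\dim\g_y\ge m+2$. There are two cases.
\begin{enumerate}
\item If $\chi(\g_y)=0$, then $\g_y\subset\kk_{\bar y}$. Since $\ind\kk\le m+1$ by \eqref{index}, we get $y\in Z$.
\item If $\chi(\g_y)\ne0$, then $\g=\kk+\g_y$. Hence $\kk_{\bar y}=\kk\cap\g_y$, which has dimension $\dim\g_y-1$. Here $\ind\kk=m+1$, so $y\notin Z$ exactly when $\dim\g_y=m+2$.
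\end{enumerate}
Thus $y\notin Z$ if and only if $\dim\g_y=m+2$ and $\chi(\g_y)\ne0$. By Proposition \ref{b2}, this holds if and only if $y\in\Sing_\bb$. This proves \eqref{final} and the theorem. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
If $y\in\Sing_0$ and $\g_y\simeq\bb_2\oplus\C^m$, then $\dd\rho(y)\ne0$ by Proposition \ref{derived}. So $y\in\Sing_\bb$, and $y\notin Z$ by \eqref{final}. Hence $Z$ contains no component of $\Sing_0$.
\end{proof}

\end{document}
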